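\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wh}{\widehat}
\newcommand{\M}{\mathcal{M}^{\mathrm{erg}}_{\vartheta>0}(f)}
\newcommand{\cl}{\mathcal{N}}
\newcommand{\rot}{\rho_{H_1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{Card}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[remark]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{proposition}[remark]{Proposition}
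\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\numberwithin{equation}{section}

\title{Crossing orbits and the shape of ergodic rotation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of García-Sassi, Guihéneuf and Lessa on the ergodic rotation set of a homeomorphism isotopic to the identity on a closed hyperbolic surface. The proof uses no transverse foliations, no forcing theory and no Nielsen--Thurston theory. They are all replaced by one shadowing statement: orbits that cross one after another in the universal cover can be concatenated. We prove it by puncturing the universal cover along these orbits and applying the Poincaré--Miranda theorem in a covering space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable hyperbolic surface of genus $g$. We write $\tS$ for its universal cover, $d$ for the distance on $\tS$, $\Gamma$ for the deck group and $\D=\tS\cup\partial\tS$ for the closed disk, and we choose a base point $o\in\tS$.

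Fix $f\in\Homeo_0(S)$ and an isotopy from the identity to $f$. Lift it to an isotopy $(\tf_t)_{t\in[0,1]}$ starting at the identity, put $\tf=\tf_1$, and extend it to all $t\in\R$ by $\tf_{t+n}=\tf_t\circ\tf^n$. The maps $\tf_t$ commute with $\Gamma$. Hence they extend, continuously in $t$, to homeomorphisms of $\D$ that fix $\partial\tS$ pointwise. The \emph{trajectory} of $p\in\tS$ is the path $t\mapsto\tf_t(p)$.

\subsection{Homological rotation sets}

Let $\mu$ be an ergodic probability measure of $f$. Given a lift $p$ of a point $x\in S$, choose $T_n\in\Gamma$ so that $d(\tf^n(p),T_no)$ is bounded, and let $[T_n]\in H_1(S,\Z)$ be its homology class. By the theorems of Birkhoff and Kingman, the limits
\[\rot(\mu)=\lim_{n\to+\infty}\frac{[T_n]}{n}\in H_1(S,\R),\qquad \vartheta_\mu=\lim_{n\to+\infty}\frac{d(o,T_no)}{n}\]
exist and are constant $\mu$-almost everywhere. They are the \emph{rotation vector} and the \emph{rotation speed} of $\mu$. The vectors $\rot(\mu)$ form the \emph{ergodic rotation set} of $f$. Measures of zero speed have rotation vector $0$, so we only consider the set $\M$ of ergodic measures of positive speed.

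On the torus, the rotation set is convex \cite{MZ89}. Its interior points are rotation vectors of ergodic measures \cite{MZ91}, the rational ones are realised by periodic orbits \cite{Fra89}, and a nonempty interior forces positive entropy \cite{LM91}. García-Sassi, Guihéneuf and Lessa \cite{GGL} found the counterpart of this picture in higher genus. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Geodesic tracking}

For $\mu\in\M$, almost every orbit follows a geodesic of $S$ up to a sublinear error. The closure of this geodesic in $\mathrm T^1S$ is almost surely equal to a fixed set $\dot\Lambda_\mu$ (Proposition~\ref{prop:track}). Let $\Lambda_\mu$ be the projection of $\dot\Lambda_\mu$ to $S$.

\begin{definition}
Two measures $\mu,\mu'\in\M$, possibly equal, are \emph{dynamically transverse} if a geodesic of $\dot\Lambda_\mu$ and a geodesic of $\dot\Lambda_{\mu'}$ intersect transversally. We write $\mu\sim\mu'$ if $\Lambda_\mu=\Lambda_{\mu'}$, or if $\mu$ and $\mu'$ are linked by a finite sequence of measures in which consecutive terms are dynamically transverse.
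\end{definition}

Suppose that $\Lambda_{\mu}=\Lambda_{\mu'}$ and that $\mu'$ is dynamically transverse to $\mu''$. A geodesic of $\dot\Lambda_\mu$ passes through the crossing point, so $\mu$ is dynamically transverse to $\mu'$ or to $\mu''$. It follows that $\sim$ is an equivalence relation. It also follows that in a class containing a dynamically transverse pair, any two measures are linked by a sequence as above. We call such classes \emph{chaotic}.

\subsection{Rotation sets and tracking geodesics}

Let $(\cl_i)_{i\in I}$ be the classes of $\sim$. Let $I^1$ be the set of indices $i$ such that $\Lambda_\mu$ is the same for all $\mu\in\cl_i$, and let $I^+=I\setminus I^1$. Put
\[\rho_i=\{\rot(\mu)\mid\mu\in\cl_i\},\qquad V_i=\operatorname{Span}(\rho_i),\qquad\Lambda_i=\bigcup_{\mu\in\cl_i}\Lambda_\mu,\]
and denote by $\wedge$ the intersection form on $H_1(S,\R)$.

\begin{teorema}[{\cite[Theorem F]{GGL}}]\label{thm:main}
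For every $f\in\Homeo_0(S)$ the following hold.
\begin{enumerate}
\item Each $\Lambda_i$ with $i\in I^1$ is a minimal geodesic lamination, and $\bigcup_{i\in I^1}\rho_i$ is covered by at most $3g-3$ lines through the origin.
\item If $I^+\neq\varnothing$, then $f$ has a topological horseshoe, hence positive entropy. For each $i\in I^+$:
\begin{itemize}
\item $V_i$ has a basis in $H_1(S,\Z)$;
\item $\overline{\rho_i}$ is convex and contains $0$;
\item $\inte_{V_i}(\overline{\rho_i})=\inte_{V_i}(\rho_i)$;
\item the rational points of $\inte_{V_i}(\rho_i)$, which are dense in it, are rotation vectors of periodic orbits.
\end{itemize}
\item If $i\ne j$, then $V_i$ and $V_j$ are orthogonal for $\wedge$. If moreover $i,j\in I^1$, then $\Lambda_i\cap\Lambda_j=\varnothing$.
\item $\card I^1\le 3g-3$ and $\card I^+\le 2g-2$, so that $\card I\le 5g-5$.
\end{enumerate}
\end{teorema}

Here a \emph{topological horseshoe} is meant in the sense of Le Calvez and Tal \cite{LCT22}. It is a compact set, invariant under some $f^n$, on which $f^n$ has a compact extension $\Phi\colon Z\to Z$ with fibres of bounded cardinality, such that $\Phi$ factors onto a full shift on at least two symbols and every $s$-periodic sequence is the image of an $s$-periodic point of $\Phi$. This is the conclusion that \cite{GGL} draws from \cite{LCT22}. Section~5.1 of \cite{GGL} also phrases horseshoes in terms of Markovian rectangles of $\tS$. Our horseshoe is likewise coded by deck transformations. As in \cite{LCT22}, however, the rectangles behind it lie in a further covering space, and we do not claim that they embed in $\tS$.

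\subsection{Concatenation of orbits}

All the dynamical content of Theorem~\ref{thm:main} comes from the next statement. Given $T_1,\dots,T_q\in\Gamma$ and $w\in\{1,\dots,q\}^\Z$, define $T_{w,k}$ for $k\in\Z$ by $T_{w,0}=\mathrm{Id}$ and $T_{w,k+1}=T_{w,k}T_{w_k}$.

\begin{teorema}[Concatenation]\label{thm:concat}
For each chaotic class $\cl$ there is a subsemigroup $\Sigma$ of $\Gamma\times\Z_{>0}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $(T,n)\in\Sigma$, then $(T,n+1)\in\Sigma$.
\item For every $\mu\in\cl$, the vector $\rot(\mu)$ is a limit of vectors $[T]/n$ with $(T,n)\in\Sigma$.
\item The elements $T$ that occur in $\Sigma$ are nontrivial. They have infinitely many distinct axes, and these axes all meet one compact set.
\item Given $(T_1,n),\dots,(T_q,n)\in\Sigma$, there is $R>0$ such that the compact set
\[Z=\big\{(w,z)\in\{1,\dots,q\}^\Z\times\tS\ \big|\ d\big(\tf^{kn}(z),T_{w,k}o\big)\le R\text{ for all }k\in\Z\big\}\]
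projects onto $\{1,\dots,q\}^\Z$. If $w$ is $s$-periodic, there is $(w,z)\in Z$ with $\tf^{sn}(z)=T_{w,s}z$. Every ergodic measure of $f$ that charges the image of $Z$ in $S$ belongs to $\cl$.
\end{enumerate}
\end{teorema}

The mechanism is the following. A point travelling across $\tS$ drags behind it every arc it has crossed. A second point, which crosses the route of the first one later, drags the resulting finger in a new direction, and so on. To turn this into a fixed point argument, we attach to each travelling point two rays, one that is straight in the remote past and one that is straight in the remote future. For neighbouring points, rays of the same kind are disjoint simply because $\tf$ is the identity at infinity. They play the role that Brouwer lines play in forcing theory.

\subsection{Earlier work}

The proof in \cite{GGL} follows work of Lellouch \cite{Lel23} and of Guihéneuf and Militon \cite{GM22}, and imports results from both. It relies on Le Calvez's transverse foliations \cite{LC05} and on forcing theory \cite{LCT18,LCT22}, with an analysis of the possible configurations of leaves. It then uses Nielsen--Thurston theory and global shadowing to realise interior vectors. Guihéneuf \cite{Gui25} later obtained rotational shadowing results close to Theorem~\ref{thm:concat}, starting from \cite{GGL} and again using forcing. We know of no earlier proof that avoids these tools.

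Our contribution is the argument of Sections~\ref{sec:shadow} and~\ref{sec:concat}, and several ideas in it have antecedents. Studying lines in the universal cover of a plane with proper orbits removed is the starting point of Handel's homotopy Brouwer theory \cite{Han99}. For periodic orbits, the dragging picture is the point-pushing of Kra \cite{Kra81}. Horseshoes bounded by disjoint lines in a covering space appear in \cite{LCT22}, and the symbolic realisation of rotation vectors goes back to \cite{MZ91}. Section~\ref{sec:track} and the counting arguments of Section~\ref{sec:shape} are shortened versions of arguments of \cite{GGL}; on tracking, see also \cite{Boy00,Les11}.

No statement of \cite{GGL} is assumed. Apart from textbook material, we use the theorem of Karlsson and Margulis and two classical facts on geodesic laminations. They are stated where they are needed.

\subsection{Organization of the paper}

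Section~\ref{sec:track} constructs tracking geodesics. Section~\ref{sec:shadow} contains the shadowing statement and involves no measures. We prove Theorem~\ref{thm:concat} in Section~\ref{sec:concat} and Theorem~\ref{thm:main} in Section~\ref{sec:shape}.

\section{Tracking geodesics}\label{sec:track}

\begin{proposition}\label{prop:track}
Let $\mu\in\M$. There is a probability measure $\nu_\mu$ on $\mathrm T^1S$, invariant and ergodic for the geodesic flow, such that the following hold for $\mu$-almost every $x$ and each lift $p$ of $x$.
\begin{enumerate}
\item The trajectory of $p$ converges to distinct points $\alpha(p),\omega(p)\in\partial\tS$ as $t\to-\infty$ and $t\to+\infty$. The geodesic $\gamma_p$ from $\alpha(p)$ to $\omega(p)$, parametrized from the projection of $p$, satisfies $d(\tf^n(p),\gamma_p(n\vartheta_\mu))=o(|n|)$.
\item The projection $\dot\gamma_x$ of $\gamma_p$ to $\mathrm T^1S$ lies in $\dot\Lambda_\mu:=\operatorname{supp}\nu_\mu$. Both of its halves equidistribute to $\nu_\mu$, and so are dense in $\dot\Lambda_\mu$.
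\end{enumerate}
\end{proposition}

\begin{proof}
The theorem of Karlsson and Margulis \cite{KM99}, applied to the hyperbolic plane, says the following. For an integrable cocycle of isometries over an ergodic system with drift $\vartheta>0$, the $n$-th position is almost surely at distance $o(n)$ from $c(n\vartheta)$, for some geodesic ray $c$. Applied to $f$ and $f^{-1}$, which have the same speed, it gives $\omega(p)$ and $\alpha(p)$.

Let $b$ be a Busemann function increasing towards $\omega(p)$. The quantity $b(\tf(p))-b(p)$ is a bounded measurable function of $x$. Its forward Birkhoff averages tend to $\vartheta_\mu$, hence so do the backward ones: $b(\tf^{-n}(p))\sim-n\vartheta_\mu$. If we had $\alpha(p)=\omega(p)$, we would get $+n\vartheta_\mu$ instead. This proves (1), since rays with the same endpoint stay at bounded distance.

Define a bounded function $\ell$ by $\gamma_{\tf(p)}(0)=\gamma_p(\ell(x))$. By (1), its Birkhoff sums satisfy $\ell_n\sim n\vartheta_\mu$ as $n\to\pm\infty$. The formula
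\[\nu_\mu(\varphi)=\frac1{\vartheta_\mu}\int_S\int_0^{\ell(x)}\varphi(\dot\gamma_x(t))\dd t\dd\mu(x)\]
defines a finite signed measure. The Birkhoff sums of the inner integral are $\int_0^{\ell_n(x)}\varphi(\dot\gamma_x(t))\dd t$. Hence, for each bounded Borel function $\varphi$,
\[\nu_\mu(\varphi)=\lim_{\tau\to\pm\infty}\frac1\tau\int_0^\tau\varphi(\dot\gamma_x(t))\dd t\qquad\text{for $\mu$-almost every }x.\]
So $\nu_\mu$ is an invariant probability measure. Taking for $\varphi$ the indicator of an invariant set shows that $\nu_\mu$ is ergodic and that $\dot\gamma_x$ lies in its support. A countable dense set of continuous functions $\varphi$ gives equidistribution.
\end{proof}

A point $p\in\tS$ is \emph{$\mu$-typical} if it satisfies (1) and (2) and its orbit has rotation vector $\rot(\mu)$. By (2), two measures are dynamically transverse if and only if the geodesics of their typical points intersect transversally in $S$.

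\begin{lemma}\label{lem:homology}
Let $\mu,\mu'\in\M$.
\begin{enumerate}
\item If $\nu_{\mu'}$ equals $\nu_\mu$, or its image under the flip $v\mapsto-v$, then $\rot(\mu)$ and $\rot(\mu')$ are collinear.
\item If $\mu$ and $\mu'$ are not dynamically transverse, then $\rot(\mu)\wedge\rot(\mu')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be the geodesics in $S$ of typical points. Close $\gamma|_{[0,t]}$ by a geodesic segment of bounded length to get a loop $c_t$, and define $c'_t$ likewise. By Proposition~\ref{prop:track}(1), $[c_t]/t\to\rot(\mu)/\vartheta_\mu$. So the pairing of $\rot(\mu)$ with a closed $1$-form $\eta$ is $\vartheta_\mu\int\eta\dd\nu_\mu$, which gives (1).

For (2), if $\gamma$ and $\gamma'$ are the same unoriented geodesic, then (1) applies. Otherwise they are disjoint. Cut $c_t$ and $c_t'$ into $O(t)$ geodesic pieces shorter than the injectivity radius. After a small perturbation of the vertices, two pieces meet at most once, and only if one of them comes from a closing segment. Hence $[c_t]\wedge[c'_t]=O(t)$. Divide by $t^2$.
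\end{proof}

\section{Shadowing a chain of crossing orbits}\label{sec:shadow}

\subsection{Preliminaries on strips}

In a topological plane $\Pi$, a \emph{line} is a properly embedded copy of $\R$. A \emph{strip} is the closed region between two disjoint lines, its \emph{sides}. By the Schoenflies theorem it is homeomorphic to $\R\times[0,1]$.

Two strips $U,W$ \emph{cross} if each side of either strip has its two ends in different components of the complement of the other strip. Then $U\cap\partial W$ is compact. The two ends of $U$ lie in two components $O^0,O^1$ of $U\setminus\partial W$, which are contained in different components of $\Pi\setminus W$. We call the compact set $Q=U\setminus(O^0\cup O^1)$ the \emph{core} of $(U,W)$. Its frontier lies on the four sides. On each side, it lies between the first and the last intersection with the sides of the other strip.

\begin{lemma}\label{lem:strips}
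Let $(U_k,W_k)_{k\in\Z}$ be pairs of crossing strips. Assume that $U_k\subset U_{k+1}$, and that each side of $W_{k+1}$ separates the two sides of $W_k$. Let $F$ be a homeomorphism of $\Pi$ and $m\ge1$ an integer with $F(U_{k+m})=U_k$ and $F(W_{k+m})=W_k$ for all $k$. Then $F$ has a fixed point that belongs to all the cores $Q_k$.
\end{lemma}

\begin{proof}
The sets $\overline{O^0_k}$ and $\overline{O^1_k}$ are closed, connected, noncompact subsets of $U_{k+1}$, and they lie in different components of $\Pi\setminus W_{k+1}$. Since $Q_{k+1}$ is compact, we can choose the labels so that
\begin{equation}\label{eq:nested}
\overline{O^i_k}\subset O^i_{k+1}\qquad(i=0,1).
\end{equation}

The components of $\partial W_m\cap\inte U_m$ form a locally finite family of disjoint lines in the plane $\inte U_m$, so their dual graph is a tree. Let $\sigma^0$ and $\sigma^1$ be the closures of the first and last of these lines along the path of the tree from $O^0_m$ to $O^1_m$. They are disjoint compact arcs, since they lie on different sides of $W_m$, and $\sigma^i\subset\overline{O^i_m}$. They separate the ends of $U_m$, so they join its two sides. Choose coordinates $(x,y)\in\R\times[0,1]$ on $U_m$ in which $\sigma^i=\{i\}\times[0,1]$, $O^0_m\subset\{x<0\}$ and $O^1_m\subset\{x>1\}$.

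We have $F(U_m)\subset U_m$. By \eqref{eq:nested}, $F$ sends one of $\sigma^0,\sigma^1$ into $\{x<0\}$ and the other into $\{x>1\}$. So each coordinate of $F-\mathrm{Id}$ has weakly opposite signs on the corresponding opposite sides of $[0,1]^2$. The Poincaré--Miranda theorem gives a fixed point in $[0,1]^2\subset Q_m$.

As $F(Q_{k+m})=Q_k$, this point lies in $Q_k$ for every multiple $k$ of $m$. Since the sets $U_k$ and $O^i_k$ increase with $k$, it lies in every $Q_k$.
\end{proof}

\subsection{Crosses, legs and chains}

A \emph{cap} is the closure in $\D$ of a half-plane of $\tS$. A \emph{cross} $K$ consists of four pairwise disjoint caps $A^-,B^-,A^+,B^+$, which occur in this cyclic order for one of the two orientations of $\partial\tS$. That orientation is the \emph{orientation of $K$}. The \emph{centre} $c(K)$ is the point of $A^-$ nearest to $B^+$.

\begin{definition}
A \emph{leg} from a cross $K_0$ to a cross $K_1$ is given by a point $p\in\tS$ and a \emph{duration} $n\in\Z_{>0}$ such that:
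\begin{enumerate}[label=(L\arabic*)]
\item $B_0^+\cup A_1^-=\D$;
\item the trajectory of $p$ lies in $B_0^-$ for $t\le0$, lies in $A_1^+$ for $t\ge n$, and converges to points of $\partial\tS$ as $t\to\pm\infty$;
\item this trajectory avoids $A_0^\pm$ and $B_1^\pm$.
\end{enumerate}
\end{definition}

See Figure~\ref{fig:leg}. A leg remains a leg when its duration is increased.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75,>=latex]
\begin{scope}
\clip (0,0) circle (3);
\foreach \a in {0,55,125,180,235,305} {\filldraw[fill=gray!25] (\a:3) circle (.65);}
\draw[dashed] (-.5,-3)--(-.5,3);
\draw[dashed] (.5,-3)--(.5,3);
\end{scope}
\draw[thick] (0,0) circle (3);
\draw[thick,->] (180:3)--(0:2.9);
\draw[->] (235:3)--(-1.72,2.35);
\draw[->] (305:3)--(1.72,2.35);
\node at (180:3.6) {$B_0^-$};
\node at (0:3.6) {$A_1^+$};
\node at (235:3.55) {$A_0^-$};
\node at (125:3.55) {$A_0^+$};
\node at (305:3.55) {$B_1^-$};
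\node at (55:3.55) {$B_1^+$};
\end{tikzpicture}
\caption{A leg (horizontal), with the previous and next legs of a chain. The cap $B_0^+$ is the region to the right of the left dashed line, and $A_1^-$ is the region to the left of the right dashed line.}\label{fig:leg}
\end{figure}

Let $\mathcal L$ be a finite set of legs. An \emph{$\mathcal L$-chain} is a sequence of crosses $K_j$, integers $\tau_j$ and points $p_j\in\tS$, indexed by $j\in\Z$, such that $\tf^{\tau_{j-1}}(p_j)$ defines a leg from $K_{j-1}$ to $K_j$ of duration $\tau_j-\tau_{j-1}$, and this leg is a $\Gamma$-translate of an element of $\mathcal L$. The chain is \emph{$(T,n)$-periodic}, with $T\in\Gamma$, if for some even $N>0$ and all $j$,
\[K_{j+N}=TK_j,\qquad\tau_{j+N}=\tau_j+n,\qquad\tf^n(p_{j+N})=Tp_j.\]

Write $x_j(t)=\tf_t(p_j)$, and let $\alpha_j\in B^-_{j-1}$ and $\omega_j\in A_j^+$ be the limits of $x_j$. By (L1), the caps $A_j^-$ increase with $j$ and the caps $B_j^+$ decrease. Moreover,
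\begin{equation}\label{eq:caps}
A_i^+\cup B_i^-\subset A_j^-\ \text{ for }i<j,\qquad A_i^+\cup B_i^-\subset B_j^+\ \text{ for }i>j.
\end{equation}
In particular the caps $A_i^+,B_i^-$ ($i\in\Z$) are pairwise disjoint.

There is $\delta>0$, depending only on $\mathcal L$, such that $d(A_j^-,B_j^+)\ge\delta$. By (L1) these distances add up, so $d(A_i^-,B_{j-1}^+)\ge(j-i)\delta$ for $i<j$. Therefore $\bigcap_jA_j^-$ and $\bigcap_jB_j^+$ are single points $\xi^-$ and $\xi^+$ of $\partial\tS$. Since $c(K_j)\in A_j^-\cap B_{j-1}^+$, we also get
\begin{equation}\label{eq:escape}
d\big(c(K_i),c(K_j)\big)\ge|j-i|\,\delta,\qquad\lim_{j\to\pm\infty}c(K_j)=\xi^\pm.
\end{equation}

\begin{proposition}[Shadowing]\label{prop:shadow}
For every finite set of legs $\mathcal L$ there is $R>0$ with the following property. For every $(T,n)$-periodic $\mathcal L$-chain there is $z\in\tS$ such that $\tf^n(z)=Tz$ and $d\big(\tf^{\tau_j}(z),c(K_j)\big)\le R$ for all $j$.
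\end{proposition}

The proof occupies the rest of this section. Uniformity will come from one observation: a cross has trivial stabilizer in $\Gamma$, so up to $\Gamma$ and integer shifts of time there are only finitely many configurations of four consecutive legs.

\subsection{Rays}

With $[\cdot,\cdot]$ denoting geodesic segments of $\D$, define the \emph{rays}
\[u_j^t=\tf_t^{-1}\big([x_j(t),\alpha_j]\big)\ \text{ for }t\le\tau_j,\qquad s_j^t=\tf_t^{-1}\big([x_j(t),\omega_j]\big)\ \text{ for }t\ge\tau_{j-1}.\]
They are arcs from $p_j$ to $\alpha_j$ and from $p_j$ to $\omega_j$ respectively, and they depend continuously on $t$.

Let $t\in[\tau_{j-1},\tau_j]$. By convexity of caps, $\tf_t(s_i^t)\subset A_i^+$ for $i<j$ and $\tf_t(u_i^t)\subset B_{i-1}^-$ for $i>j$. By (L3), $\tf_t(u_j^t\cup s_j^t)$ lies in the convex set $\D\setminus(A_{j-1}^\pm\cup B_j^\pm)$, which misses all those caps by \eqref{eq:caps}. We conclude:
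\begin{itemize}
\item[$(*)$] For $t\in[\tau_{j-1},\tau_j]$, the rays $s_i^t$ $(i\le j)$ and $u_i^t$ $(i\ge j)$ are pairwise disjoint, except that $u_j^t$ and $s_j^t$ share the point $p_j$. They avoid $\xi^\pm$, and they accumulate only at $\xi^\pm$ as $i\to\pm\infty$.
\end{itemize}
Thus $X=\{p_j\mid j\in\Z\}$ is closed and discrete in $\tS$, and each ray meets $X$ only at its origin.

We now select one ray in each family. For a large integer $L$, put
\[u_j=u_j^{\tau_j-L},\qquad s_j=s_j^{\tau_j+L}.\]

\begin{lemma}\label{lem:disjoint}
For some $L$ depending only on $\mathcal L$, we have $u_i\cap u_j=\varnothing$ and $s_i\cap s_j=\varnothing$ whenever $0<|i-j|\le3$.
\end{lemma}

\begin{proof}
The map $\tf^{\tau_i-L}$ sends $u_i$ to $[x_i(\tau_i-L),\alpha_i]$ and $u_j$ to $\tf^{\tau_i-\tau_j}([x_j(\tau_j-L),\alpha_j])$. As $L\to+\infty$, these sets shrink to the distinct points $\alpha_i$ and $\alpha_j$, because $\tf^{\tau_i-\tau_j}$ is continuous on $\D$ and fixes $\alpha_j$. The same argument applies to $s_i$ and $s_j$. There are finitely many configurations to consider.
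\end{proof}

\subsection{Lifting the rays}

Let $M=\D\setminus(X\cup\{\xi^-,\xi^+\})$, a surface with boundary. Let $\pi\colon\wh M\to M$ be its universal cover and $\Pi$ the interior of $\wh M$, which is a plane. A lift of a ray (with its origin removed) has one endpoint on $\partial\wh M$, its \emph{foot}. It meets $\Pi$ in a line and cuts $\wh M$ in two. Whether it separates two other points of $\partial\wh M$ does not change when $t$ varies and the foot is kept fixed. Indeed, this is read from the mod $2$ intersection number with a path between the two points, which is invariant under proper isotopy.

For $t\in[\tau_{j-1},\tau_j]$, the arc $u_j^t\cup s_j^t$ cuts $\D$ into two halves. We choose one of them:
\begin{equation}\label{eq:choice}
\text{the half containing }\omega_{j-1}\text{ if $j$ is even,}\qquad\text{the half containing }\alpha_{j+1}\text{ if $j$ is odd.}
\end{equation}
Let $J_j$ be the open arc of $\partial\tS$ in the chosen half. Let $D_j^t$ be the part of $M$ in this half, with all the rays of $(*)$ removed. Let also
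\[\Delta_j=M\setminus\Big(\bigcup_{i\le j}s_i^{\tau_j}\cup\bigcup_{i>j}u_i^{\tau_j}\Big).\]
These sets are slit disks, so they are simply connected, and $\Delta_j$ contains $D_j^{\tau_j}$ and $D_{j+1}^{\tau_j}$.

A compact path in $D_j^t$ remains in $D_j^{t'}$ for $t'$ close to $t$. So a lift of $D_j^t$ for one value of $t$ extends to a family of lifts $\wh D_j^t$ whose closures all have the same intersection with $\partial\wh M$. Starting from one lift of $\Delta_0$, we can therefore choose lifts recursively, in a unique way, so that
\[\wh\Delta_j\supset\wh D_j^{\tau_j}\cup\wh D_{j+1}^{\tau_j}\qquad\text{for all }j.\]

Let $\wh\alpha_j$ and $\wh\omega_j$ be the points over $\alpha_j$ and $\omega_j$ in the closure of $\wh D_j^t$. Let $\wh u_j$ and $\wh s_j$ be the lifts of $u_j$ and $s_j$ with these feet. Finally, let $E_j$ be the intersection of $\partial\wh M$ with the closure of $\wh\Delta_j$, so that $\wh\alpha_j,\wh\omega_j\in E_{j-1}\cap E_j$. We need three facts.

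\begin{enumerate}[label=(F\arabic*)]
\item \emph{$\wh s_{j+1}$ separates the points of $E_j$ over $A_j^-$ from the points of $E_j$ over $A_j^+$.}

It suffices to check this for the lift of $s_{j+1}^{\tau_j}$ with the same foot. That lift lies in $\wh\Delta_j$ and cuts it into two parts, which lie over the two sides of $u_{j+1}^{\tau_j}\cup s_{j+1}^{\tau_j}$. This arc goes from $B_j^-\cap\partial\tS$ to $B_j^+\cap\partial\tS$, so it separates $A_j^-\cap\partial\tS$ from $A_j^+\cap\partial\tS$.

\item \emph{A point of $E_j$ over $J_{j+1}$ belongs to $E_{j+1}$.}

Such a point is in the closure of $\wh D_{j+1}^t$ for $t=\tau_j$, hence also for $t=\tau_{j+1}$.

\item \emph{The ends of $\wh u_j$ and $\wh s_j$ over $p_j$ lie on the same side of $\wh u_i$, and of $\wh s_i$, for each $i\ne j$.}

They lie in the same component of the preimage of any small punctured disk around $p_j$. This holds for the lifts that border $\wh D_j^t$, and it persists when $t$ varies. The rays $u_i$ and $s_i$ avoid such a disk.
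\end{enumerate}

\begin{lemma}\label{lem:sep}
Let $j$ be odd. Each of $\wh s_{j+2}$, $\wh s_{j+3}$, $\wh u_{j-1}$, $\wh u_{j-2}$ separates $\{\wh\omega_j,\wh\alpha_{j+1}\}$ from $\{\wh\alpha_j,\wh\omega_{j+1}\}$.
\end{lemma}

\begin{proof}
We use the following rule for two disjoint lifts $\lambda,\lambda'$ of rays. If $\lambda$ separates $e$ from $e'$, and $\lambda'$ separates $e$ from the foot of $\lambda$, then $\lambda'$ separates $e$ from $e'$. Indeed, $\lambda'$ must lie on the same side of $\lambda$ as $e$, so it does not separate $\lambda$ from $e'$. Lemma~\ref{lem:disjoint} provides the disjointness each time we apply the rule.

By \eqref{eq:choice} and (F2), $\wh\omega_j\in E_{j+1}$. Let $a$ be either $\wh\omega_j$ or $\wh\alpha_{j+1}$, and let $b=\wh\omega_{j+1}$. Both points belong to $E_{j+1}$, with $a$ over $A_{j+1}^-$ and $b$ over $A_{j+1}^+$. By (F1), $\wh s_{j+2}$ separates $a$ from $b$.

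Since $\alpha_{j+2}\in B_{j+1}^-$ and $\omega_{j+2}\in B_{j+1}^+$, one of the two points $a,b$ lies over $J_{j+2}$; call it $e$. By (F2), $e\in E_{j+2}$, and by \eqref{eq:caps} it lies over $A_{j+2}^-$. By (F1), $\wh s_{j+3}$ separates $e$ from $\wh\omega_{j+2}$. By the rule, $\wh s_{j+3}$ also separates $a$ from $b$.

Finally, $\wh s_{j+1}$ separates $\wh\omega_j$ from $\wh\alpha_j$ by (F1), and we have just seen that $\wh s_{j+2}$ and $\wh s_{j+3}$ separate $\wh\omega_j$ from its foot $\wh\omega_{j+1}$. By the rule, they separate $\wh\omega_j$ from $\wh\alpha_j$. This proves the statement for $\wh s_{j+2}$ and $\wh s_{j+3}$.

The other statement is its time reversal. Replace $\tf_t$ by $\tf_{-t}$, $p_j$ by $p_{1-j}$, and $K_j$ by $K_{-j}$ with $A^\pm$ and $B^\mp$ exchanged. This exchanges the two kinds of rays, and preserves (L1)--(L3) and the choice \eqref{eq:choice}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shadow}}

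For $j=2k+1$, let $U_k\subset\Pi$ be the strip with sides $\wh u_j,\wh u_{j+1}$, and let $W_k$ be the strip with sides $\wh s_{j+2},\wh s_{j+3}$. We check the hypotheses of Lemma~\ref{lem:strips}.

By Lemma~\ref{lem:sep}, each side of $W_k$ separates $\wh\omega_j$ from $\wh\omega_{j+1}$. By Lemma~\ref{lem:disjoint}, it therefore separates the sides $\wh s_j,\wh s_{j+1}$ of $W_{k-1}$. In the same way each side of $U_k$ separates the sides of $U_{k+1}$, so $U_k\subset U_{k+1}$.

Let $i\in\{j,j+1\}$. One end of $\wh u_i$ is at $\wh\alpha_i$. By (F3) and Lemma~\ref{lem:disjoint}, the other end is on the same side as $\wh\omega_i$ of each side of $W_k$. By Lemma~\ref{lem:sep}, both sides of $W_k$ separate these two ends. Symmetrically, both sides of $U_k$ separate the two ends of each side of $W_k$. So $U_k$ and $W_k$ cross.

The homeomorphism $T^{-1}\tf^n$ preserves $M$ and sends $u_{j+N}^{t+n}$ to $u_j^t$ and $s_{j+N}^{t+n}$ to $s_j^t$. As $N$ is even, it respects \eqref{eq:choice}. Let $F$ be its lift that sends $\wh\Delta_N$ to $\wh\Delta_0$. By uniqueness of the recursive choice of lifts, $F(U_{k+N/2})=U_k$ and $F(W_{k+N/2})=W_k$.

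Lemma~\ref{lem:strips} now gives a fixed point of $F$ lying in every core $Q_k$. Its projection $z$ satisfies $\tf^n(z)=Tz$.

It remains to locate the orbit of $z$. Cut each of $u_j,u_{j+1}$ at its last intersection with $s_{j+2}\cup s_{j+3}$, starting from its origin, and cut each of $s_{j+2},s_{j+3}$ at its last intersection with $u_j\cup u_{j+1}$. The four rays have distinct endpoints on $\partial\tS$, so the four initial pieces form a compact set $Y_j\subset\tS$. It contains the projection of the frontier of $Q_k$.

Up to $\Gamma$, there are finitely many possibilities for the pair $(\tf^{\tau_j}(Y_j),c(K_j))$. Hence $\tf^{\tau_j}(Y_j)$ lies in a ball around $c(K_j)$ whose radius $R$ depends only on $\mathcal L$. The function $d(\tf^{\tau_j}\circ\pi(\cdot),c(K_j))$ has no local maximum on $\Pi$, because $\tf^{\tau_j}\circ\pi$ is an open map. So its maximum on $Q_k$ is attained on the frontier, and
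\[d\big(\tf^{\tau_j}(z),c(K_j)\big)\le R\qquad\text{for every odd }j.\]
The durations and the distances $d(c(K_j),c(K_{j+1}))$ are bounded in terms of $\mathcal L$, so a larger $R$ works for even $j$ as well.\qed

\section{Intersection of tracking geodesics --- proof of Theorem~\ref{thm:concat}}\label{sec:concat}

\subsection{Crosses and legs from ergodic measures}

For a cross $K$ and an integer $k\ge1$, let $G_A(K,k)$ be the Borel set of points $p$ with $d(p,o)\le k$ whose trajectory
\begin{itemize}
\item lies in $A^-$ for $t\le-k$ and in $A^+$ for $t\ge k$;
\item avoids $B^\pm$;
\item converges as $t\to\pm\infty$ to a point of $\partial\tS$ that is interior to $A^\pm$ in $\D$.
\end{itemize}
Define $G_B(K,k)$ by exchanging the letters $A$ and $B$. We use the same name for a measure on $S$ and for its $\Gamma$-invariant lift to $\tS$.

We say that $K$ \emph{joins $\mu$ to $\mu'$} if $\mu(G_A(K,k))>0$ and $\mu'(G_B(K,k))>0$ for some $k$. In that case the \emph{transposed} cross $K^*$, obtained by exchanging $A$ and $B$, joins $\mu'$ to $\mu$. It has the opposite orientation.

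\begin{lemma}\label{lem:cross}
If $\mu$ and $\mu'$ are dynamically transverse, then some cross joins $\mu$ to $\mu'$.
\end{lemma}

\begin{proof}
We only use caps whose endpoints belong to a fixed countable dense subset of $\partial\tS$. Choose a $\mu$-typical point $p$ outside all $\Gamma$-translates of those sets $G_A(K,k)$ that are $\mu$-null. Choose $p'$ in the same way for $\mu'$ and the sets $G_B(K,k)$. After translating $p'$, we may assume that $\gamma_p$ and $\gamma_{p'}$ cross.

The closure in $\D$ of each of the two trajectories misses the endpoints of the other. So small caps around the four endpoints form a cross $K$ with $p\in G_A(K,k)$ and $p'\in G_B(K,k)$ for large $k$. By the choice of $p$ and $p'$, these sets are not null.
\end{proof}

\begin{lemma}\label{lem:leg}
Suppose that $K_0$ joins some measure to $\mu$ and that $K_1$ joins $\mu$ to some measure. Then there are a $\mu$-typical point $p$, elements $T_m\in\Gamma$ and integers $n_m\to+\infty$ such that:
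\begin{enumerate}
\item $p$ defines a leg of duration $n_m$ from $K_0$ to $T_mK_1$;
\item $[T_m]/n_m\to\rot(\mu)$;
\item the sets $\D\setminus T_mA_1^-$ shrink to $\omega(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ such that $G_B(K_0,k)$ and $G_A(K_1,k)$ have positive $\mu$-measure. On $G_A(K_1,k)$, the distance from $\tf^{-m}(\cdot)$ to $\tS\setminus A_1^-$ tends to infinity with $m$. By Egorov's theorem, it does so uniformly on a subset $G$ of positive measure. By ergodicity, there is a $\mu$-typical $y\in G_B(K_0,k)$ such that, for infinitely many $m$, we have $\tf^m(y)\in T_mG$ for some $T_m\in\Gamma$. We keep only these values of $m$.

The distance from $y$ to the half-plane $\tS\setminus T_mA_1^-$ tends to infinity, so the diameter of this half-plane in $\D$ tends to $0$. As it stays at bounded distance from $\tf^m(y)$, it shrinks to $\omega(y)$. This point is interior to $B_0^+$, so (L1) holds for large $m$.

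Put $p=\tf^{-k}(y)$ and $n_m=m+2k$. Then (L2) and (L3) follow from $y\in G_B(K_0,k)$ and $T_m^{-1}\tf^m(y)\in G_A(K_1,k)$. Finally, (2) holds because $G$ is bounded and $y$ is typical.
\end{proof}

\subsection{The proof}

Let $\cl$ be a chaotic class. Fix a dynamically transverse pair $\mu_0,\mu_1\in\cl$, and a cross $K$ joining $\mu_0$ to $\mu_1$.

A \emph{loop of type $(T,n)$} is a sequence of legs from $K$ to $TK$, each starting at the cross where the previous one ends, of total duration $n$, such that:
\begin{itemize}
\item the number of legs is even;
\item each leg is defined by a typical point of some measure of $\cl$;
\item some leg goes between two crosses of opposite orientations.
\end{itemize}
Let $\Sigma$ be the set of types of loops. It is a semigroup, because a loop of type $(T,n)$ can be followed by the $T$-translate of another loop. Property (a) holds because durations can be increased.

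\medskip\noindent\textbf{Property (b).}
Let $\mu\in\cl$. Choose measures $\mu_0,\mu_1,\dots,\mu_r=\mu$ in $\cl$, with $r\ge1$, such that consecutive ones are dynamically transverse. By Lemma~\ref{lem:cross}, there are crosses $K_1=K,K_2,\dots,K_r$ such that $K_l$ joins $\mu_{l-1}$ to $\mu_l$. Lemma~\ref{lem:leg} provides a loop with $2r$ legs that passes through translates of
\[K_1,\ \dots,\ K_r,\ K_r^*,\ \dots,\ K_1^*,\ K_1.\]
Its leg from $K_r$ to $K_r^*$ is defined by a $\mu$-typical point. Let this leg run through the sequence given by Lemma~\ref{lem:leg}, and keep the other legs fixed up to translation. We get loops of types $(T'T_mT'',\,n_m+n')$ with $T'$, $T''$ and $n'$ fixed. This proves (b).

\medskip\noindent\textbf{Property (c).}
Repeating a loop of type $(T,n)$ gives a $(T,n)$-periodic chain. By \eqref{eq:escape}, $T$ is nontrivial and its axis goes from $\xi^-$ to $\xi^+$. These points lie in the caps $A^-$ and $B^+$ of $K$, and all geodesics joining these two disjoint caps meet one compact set.

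Now consider the loops built for (b), and the cross at the end of their long leg. The limit point $\omega$ of that leg does not depend on $m$ and lies in the cap $A^+$ of this cross, while $\xi^+$ lies in its cap $B^+$. By Lemma~\ref{lem:leg}(3), both caps shrink to $\omega$. So $\xi^+\ne\omega$ and $\xi^+\to\omega$, and infinitely many axes occur.

\medskip\noindent\textbf{Property (d).}
Fix loops of types $(T_1,n),\dots,(T_q,n)$, and let $\mathcal L$ be the set of their legs. A sequence $w$ defines an $\mathcal L$-chain: during the time interval $[kn,(k+1)n]$, follow the $T_{w,k}$-translate of loop number $w_k$. The cross of this chain at time $kn$ is $T_{w,k}K$. If $w$ is $s$-periodic, the chain is $(T_{w,s},sn)$-periodic.

So Proposition~\ref{prop:shadow} gives the statement about periodic sequences, once we add $d(o,c(K))$ to its constant $R$. The projection of the compact set $Z$ contains all periodic sequences, hence all sequences.

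Finally, let $\mu'$ be an ergodic measure that charges the image of $Z$, and let $(w,z)\in Z$. By \eqref{eq:escape}, the orbit of $z$ escapes at least linearly and goes from $\xi^-$ to $\xi^+$. Thus $\mu'\in\M$, and we may take $z$ to be $\mu'$-typical.

For every $j$ we have $\xi^-\in A_j^-$ and $\xi^+\in B_j^+$. So $B_j^-$ and $A_j^+$ lie on the same side of $\gamma_z$, and this side is determined by the orientation of $K_j$. Choose $j$ such that $K_{j-1}$ and $K_j$ have opposite orientations. Then $\alpha_j\in B_{j-1}^-$ and $\omega_j\in A_j^+$ lie on opposite sides of $\gamma_z$. Hence $\gamma_z$ crosses the geodesic of $p_j$, which is typical for a measure of $\cl$. Therefore $\mu'\in\cl$.\qed

\section{The shape of rotation sets --- proof of Theorem~\ref{thm:main}}\label{sec:shape}

\subsection{Preliminaries on laminations}

We use two classical facts about a geodesic lamination $\Lambda$ of $S$.
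\begin{enumerate}[label=(G\arabic*)]
\item The set of accumulation points of a half-leaf of $\Lambda$ is a minimal lamination. This is part of the structure theorem for laminations \cite[Section 4.2]{CEG}.
\item Up to scaling, $\Lambda$ carries at most $3g-3$ ergodic transverse measures \cite{Pap86,McM13}. Equivalently, up to the flip, the geodesic flow has at most $3g-3$ ergodic probability measures carried by the vectors tangent to $\Lambda$.
\end{enumerate}

\subsection{The proof}

We first show that the classes indexed by $I^+$ are exactly the chaotic ones. By the definition of $\sim$, a class that is not chaotic has its index in $I^1$.

Conversely, let $\cl_i$ be chaotic and let $\Sigma$ be given by Theorem~\ref{thm:concat}. For $(T,n)\in\Sigma$, property (d) with $q=1$ gives a point $z$ with $\tf^n(z)=Tz$. The measure $\mu$ on the corresponding periodic orbit belongs to $\cl_i$, and $\Lambda_\mu$ is the projection of the axis of $T$. A closed geodesic has only finitely many lifts meeting a given compact set. So (c) implies that
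\begin{equation}\label{eq:many}
\text{infinitely many closed geodesics occur as sets $\Lambda_\mu$ with $\mu\in\cl_i$.}
\end{equation}
In particular $i\in I^+$.

\medskip\noindent\textbf{Item 1.}
Let $i\in I^1$ and $\mu\in\cl_i$. No two geodesics of $\dot\Lambda_\mu$ cross, so $\Lambda_i=\Lambda_\mu$ is a lamination. By Proposition~\ref{prop:track}(2), it is the set of accumulation points of one of its half-leaves. It is minimal by (G1).

Laminations of distinct classes of $I^1$ do not cross, so any finite union of them is a lamination. By (G2), there are at most $3g-3$ measures $\nu_\mu$, up to the flip, as $\mu$ ranges over all these classes. By Lemma~\ref{lem:homology}(1), the rotation vectors lie on at most $3g-3$ lines. Distinct classes give measures $\nu_\mu$ whose supports have distinct projections, so we also get $\card I^1\le3g-3$.

\medskip\noindent\textbf{Item 2.}
Let $i\in I^+$. For a set $Z$ as in (d), let $\sigma$ be the shift and define
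\[\Phi(w,z)=\big(\sigma w,\ T_{w_0}^{-1}\tf^n(z)\big).\]
This is a homeomorphism of $Z$. The first coordinate semiconjugates it onto the full shift, and the projection $Z\to S$ semiconjugates it to $f^n$. By (d), every $s$-periodic sequence lifts to an $s$-periodic point of $\Phi$.

\smallskip\noindent\emph{--- The horseshoe.}
By (c), there are $(T_1,n_1),(T_2,n_2)\in\Sigma$ with different axes. Replacing them by large powers and using (a), we may assume that $T_1,T_2$ freely generate a free group and that $n_1=n_2$. Consider the corresponding set $Z$. We only have to bound the fibres of $Z\to S$.

Let $C$ be the largest number of points of a $\Gamma$-orbit in a ball of radius $R$. A point of $S$ has at most $C$ lifts $z$ with $d(z,o)\le R$. For each such $z$ and each $k>0$, there are at most $C^2$ possible pairs $(T_{w,-k},T_{w,k})$ with $(w,z)\in Z$. By freeness, this pair determines $w_{-k},\dots,w_{k-1}$. So the fibres have at most $C^3$ elements, and the image of $Z$ is a topological horseshoe.

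\smallskip\noindent\emph{--- The shape of $\rho_i$.}
Let $P=\conv\{[T]/n\mid(T,n)\in\Sigma\}$. We claim that
\begin{equation}\label{eq:sandwich}
P\subset\rho_i\subset\overline P.
\end{equation}
The second inclusion is (b). For the first, let $v\in P$. Taking powers to make the durations equal, write $v=\sum_a\lambda_a[T_a]/n$ with $(T_a,n)\in\Sigma$ and $(\lambda_a)$ a probability vector.

The Bernoulli measure with weights $\lambda_a$ lifts to a $\Phi$-invariant measure on the compact set $Z$. Since the Bernoulli measure is ergodic, we can take the lift to be ergodic. Project this lift to $S$ and average it under $f^0,\dots,f^{n-1}$. The result is an ergodic measure of $f$, and it belongs to $\cl_i$ by (d). Its rotation vector is the almost sure limit of $[T_{w,k}]/(kn)$, which is $v$. This proves \eqref{eq:sandwich}.

If $v$ is rational, the $\lambda_a$ can be chosen rational. A periodic sequence with these frequencies then gives, by (d), a periodic orbit with rotation vector $v$.

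By \eqref{eq:sandwich}, the set $\overline{\rho_i}=\overline P$ is convex, and it contains $0$ by (a). The space $V_i$ is spanned by the vectors $[T]$, so it has a basis in $H_1(S,\Z)$. A convex set and its closure have the same interior, so
\[\inte_{V_i}(\overline{\rho_i})=\inte_{V_i}(P)=\inte_{V_i}(\rho_i).\]
The rational points of this open subset of $V_i$ are dense in it. They belong to $P$, so they are realised by periodic orbits.

\medskip\noindent\textbf{Item 3.}
Measures of distinct classes are not dynamically transverse, so orthogonality follows from Lemma~\ref{lem:homology}(2). If $i,j\in I^1$ and $\Lambda_i$ meets $\Lambda_j$, then these laminations share a leaf, since they do not cross. By minimality they coincide, and $i=j$.

\medskip\noindent\textbf{Item 4.}
It remains to bound $\card I^+$. At most $3g-3$ simple closed geodesics can be pairwise disjoint. So by \eqref{eq:many}, for each $i\in I^+$ there is a connected graph $H_i$ that contains a transverse crossing and is the union of one or two closed geodesics of the form $\Lambda_\mu$, $\mu\in\cl_i$. Closed geodesics of distinct classes neither cross nor coincide, so these graphs are pairwise disjoint.

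Take $m$ of them, thicken them to disjoint subsurfaces, and add to these subsurfaces the complementary components that are disks. Each resulting subsurface carries a nonabelian subgroup of $\Gamma$, so its Euler characteristic is at most $-1$. The remaining components have nonpositive Euler characteristic. Hence $2-2g\le-m$, and $\card I^+\le2g-2$.\qed

\begin{remark}
The bound on periods stated after Theorem~F in \cite{GGL} also follows. A finite subset $\mathcal F$ of $\inte_{V_i}(\rho_i)$ lies in the convex hull of finitely many vectors $[T_a]/n$ with $(T_a,n)\in\Sigma$. Let $v\in\conv(\{0\}\cup\mathcal F)$ be nonzero, with $qv$ integral. By Carathéodory's theorem, $v=\sum\lambda_a[T_a]/n$ for some linearly independent $[T_a]$, with $\lambda_a\ge0$ and $\sum\lambda_a\le1$. By Cramer's rule, the numbers $qe\lambda_a$ are integers for some integer $e\ge1$ that does not depend on $v$ or $q$. Multiply $qe\lambda_a$ copies of each $(T_a,n)$, and raise the duration to $qen$ by (a). Then (d) realises $v$ by an orbit whose period divides $qen$. The vector $0$ is realised by a fixed point, by the Lefschetz theorem.
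\end{remark}

\end{document}
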